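\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\bh}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\1}{\mathbf 1}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cd}{\mathcal D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dw}{\dot W}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
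\newtheorem{contribution}{Contribution}

\begin{document}
\title[Exact tails for renormalized Anderson models]
{Exact tails and moments for renormalized parabolic Anderson models with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu=\frac12\Delta u+u\dw$ on $\R_+\times\R^d$ in the renormalized Stratonovich sense, for a fractional noise with Hurst indices $H_0$ in time and $H_1,\dots,H_d$ in space. We construct a global solution whenever the first two terms of the perturbation series can be renormalized. On the whole of this range we compute the logarithmic upper tail of $\log u_t(x)$, with its exact constant. The tail exponent changes form at $H_0=\frac12$. If $\sum_{j\ge1}H_j>d-1$, all moments are finite and we find their exact asymptotics. If $\sum_{j\ge1}H_j<d-1$, no moment of positive order is finite at any positive time.
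\end{abstract}
\maketitle

\section{Introduction}

The parabolic Anderson model describes diffusion in a random potential. This paper deals with its continuous form
\begin{equation}\label{pam}
\partial_tu_t(x)=\tfrac12\Delta u_t(x)+u_t(x)\dw_t(x),\qquad (t,x)\in\R_+\times\R^d,
\end{equation}
with the ordinary (Stratonovich) product. Under this interpretation $u$ is a polymer partition function and $\log u$ solves the KPZ equation. For a singular noise, $u$ has to be defined as the limit, at coupling $\beta=1$, of the Feynman--Kac solutions of
\begin{equation}\label{reg}
\partial_tu^\ep=\tfrac12\Delta u^\ep+\big(\beta\dw^\ep-c_\ep(\beta)\big)u^\ep,\qquad u^\ep_0=u_0 .
\end{equation}
Here $c_\ep(\beta)$ is a deterministic counterterm, $\dw^\ep=\rho_\ep*\dw$ and $\rho_\ep(t,x)=\ep^{-d-2}\rho(t/\ep^2,x/\ep)$, for a Schwartz probability density $\rho$ which is even in $x$.

Much of the interest in \eqref{pam} comes from intermittency: the solution develops rare and very high peaks, which are measured by its upper tail and its moments. Renormalization theories produce a limit but give little quantitative information of this kind. Exact tails and moments, on the other hand, are mostly known when no renormalization is needed or when the noise has a special time structure. Our aim is to obtain them for every fractional noise for which the model can be renormalized.

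Let $H_0\in(0,1]$ and $\bh=(H_1,\dots,H_d)\in(0,1)^d$. The noise $\dw$ is the mixed derivative of the fractional Brownian sheet on $\R^{1+d}$. It is centered and Gaussian, with
\begin{equation}\label{cov}
\be\big[\dw(\vp)^2\big]=\|\vp\|_\ch^2=\int|\hat\vp|^2d\mu,\qquad
\mu=\mu_0\otimes\dots\otimes\mu_d,\quad \mu_j(d\zeta)=c_{H_j}|\zeta|^{1-2H_j}d\zeta .
\end{equation}
For $H_0=1$ we take $\mu_0=\delta_0$, so that the noise is time independent. Set
\begin{equation}\label{par}
A=\sum_{j=1}^d(1-H_j),\qquad \sigma=2H_0-A,\qquad
\Sigma=2(3-4H_0)_++\max_{\emptyset\ne J\subset\{1,\dots,d\}}\sum_{j\in J}(3-4H_j).
\end{equation}
The noise has parabolic regularity just below $\sigma-2$, and \eqref{pam} is locally subcritical when $\sigma>0$.

For $\sigma>1$ no counterterm is needed, and exact moment asymptotics for positively correlated noises are proved in \cite{CHSX}. Chen, Deya, Ouyang and Tindel constructed the renormalized solution for $\frac23<\sigma\le1$ in \cite{CDOT2}. In \cite{CDOT}, which is our starting point, they showed that its moments are finite under further conditions which include $H_0>\frac12$ and $A<1$. Their argument rests on exponential moments of a centered self-intersection local time. The same object underlies the recent constructions \cite{De,GP}. In \cite{GP}, where all indices are at least $\frac12$, the range $\sigma>\frac12$, $A\le1$ is described as the widest in which moments are known to be finite. We work under the sole assumption
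\begin{equation}\label{C}
\sigma>0\quad\text{and}\quad\Sigma<4 .
\end{equation}
When all indices are at least $\frac12$, this is just $\sigma>0$. When $d=1$ it reads $2H_0+H_1>\frac54$. Our first result, stated precisely in Theorem \ref{thm:exist}, shows that \eqref{C} is the natural range.

\begin{contribution}\label{con1}
There are counterterms for which $u^\ep$ converges, locally uniformly in $(\beta,t,x)\in\mathbb C\times\R_+\times\R^d$, if and only if \eqref{C} holds. They are given by the first $\lfloor1/\sigma\rfloor$ cumulants of a Brownian self-intersection local time.
\end{contribution}

\begin{remark}
Renormalization in the whole subcritical regime is available for other classes of noises through regularity structures \cite{CH,HS}. See \cite{HL} for white noises on the whole space and \cite{MZ} for time independent potentials. Thresholds of the type $\Sigma<4$ appear for the Skorohod equation in \cite{ChH,Ch19,LHW}, and reflect the variance blowup studied in \cite{Ha}. The point of Contribution \ref{con1} is that it reaches the exact threshold for the anisotropic noise \eqref{cov}, with bounds strong enough for the next result.
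\end{remark}

Our main result (Theorem \ref{thm:tail} and Corollary \ref{cor:mom}) involves the exponent
\begin{equation}\label{chi}
\chi=\begin{cases}2-A,& H_0\ge\frac12,\\ 1+\sigma,&H_0\le\frac12.\end{cases}
\end{equation}

\begin{contribution}\label{con2}
Assume \eqref{C} and let $u_0=1$. There is a constant $\cm\in(0,\infty)$, given by a deterministic variational problem, such that for every $\delta\in(0,1)$
\[
\log\bp\big(\log u_t(x)\ge\lambda\big)\sim-\frac1{2t^\sigma}\Big(\frac\lambda\cm\Big)^{\chi}
\quad\text{as }\lambda\to\infty,\text{ uniformly in }0<t\le\lambda^{1-\delta}.
\]
This has the following consequences for $p>0$.
\begin{enumerate}
\item[(i)] If $A<1$, then $\be[u_t(x)^p]$ is finite, and its logarithm has exact asymptotics as $p\to\infty$. When $H_0>\frac12$, the same holds as $t\to\infty$.
\item[(ii)] If $A=1$, the $p$-th moment blows up at time $(2p\cm)^{-1/\sigma}$.
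\item[(iii)] If $A>1$, then $\be[u_t(x)^p]=\infty$ for all $p,t>0$.
\end{enumerate}
\end{contribution}

\begin{remark}
Several special cases have predecessors. For $d=1$ and noise white in time, exact tails and moments are in \cite{CHNT,DT}. For spatial white noise in dimensions two and three, the tail above corresponds to the principal eigenvalue tail of \cite{HsL}, and \cite{Ma} treats the blowup of moments in dimension two. For $H_0<\frac12$, moment bounds were obtained in \cite{CHKN} for noises regular in space and in \cite{Ch19} for the Skorohod equation. We know of no earlier exact constant in this last regime.
\end{remark}

The proofs use neither regularity structures nor moment formulas. They have three ingredients.
\begin{enumerate}
\item[(a)] We estimate the Taylor coefficients in $\beta$ of the fundamental solution by induction. The variance is controlled by the Poincar\'e inequality, an idea taken from \cite{LOTT,HS}. The mean is controlled by a recursion over scales, in the spirit of \cite{Ku}. The induction is short because the Malliavin derivative of the fundamental solution is a product of two fundamental solutions. An anisotropic Haar estimate for this product gives the sharp threshold.
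\item[(b)] The coefficients of high order are recovered from those of low order, as in Lyons' extension theorem \cite{Ly}. We do this uniformly over Cameron--Martin shifts $f$ of the noise.
\item[(c)] As in \cite{CLL}, we combine Borell's inequality with a partition of time adapted to $f$. This gives the exponent. To get the constant, we show that on most intervals the propagator is close to that of the potential $f$ alone, and we solve the resulting control problem asymptotically. For $H_0<\frac12$ the nearly optimal potentials oscillate rapidly in time.
\end{enumerate}
Three questions are left open. The necessity in Contribution \ref{con1} concerns convergence on a disc of couplings, and does not exclude a limit at a single real $\beta$. We do not decide what happens at the blowup time in (ii). Nor do we treat $\lambda\asymp t$, which governs the Lyapunov exponents when $H_0\le\frac12$.

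Section \ref{sec:prelim} collects estimates on the noise. Section \ref{sec:exist} proves Contribution \ref{con1}, and Section \ref{sec:tail} proves Contribution \ref{con2}.

\begin{notation}
We write $\bp,\be$ for the noise, $\|\cdot\|_2$ for the norm of $L^2(\Omega)$ or $L^2(\Omega;\ch)$, and $\E$ for Brownian expectations. We put $\fs=(2,1,\dots,1)$. Space-time points are $z=(s,x)$, $z'=(t,y)$ or $v=(v_0,\bar v)$, and $p(z,z')=p_{t-s}(y-x)$ is the heat kernel. The symbol $q(z,z')=q_{t-s}(y-x)$ denotes a kernel $(t-s)^{-d/2}e^{-c|y-x|^2/(t-s)}$, where $c>0$ may decrease from one occurrence to the next. Such kernels are stable under convolution, and absorb polynomial or exponential factors in $|y-x|/\sqrt{t-s}$. Constants in $\lesssim$ are uniform in $\ep\in(0,\infty)$. Condition \eqref{C} is assumed unless stated otherwise.
\end{notation}

\section{Elements of Gaussian analysis}\label{sec:prelim}

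\subsection{Wiener space and shifts}
We take $\Omega=\mathcal S'(\R^{1+d})$ and $\dw(\omega)=\omega$. The dual $\ch^*\subset\Omega$ of the Hilbert space $\ch$ defined by \eqref{cov} is the Cameron--Martin space, with norm $\|\cdot\|_*$. We write $\|\cdot\|_\bh$ for the norm \eqref{cov} without the time variable. Scaling gives
\begin{equation}\label{scal}
\|\vp(\cdot/r^2,\cdot/r)\|_\ch=r^{d+\sigma}\|\vp\|_\ch,\qquad \|r^2f(r^2\cdot,r\,\cdot)\|_*=r^\sigma\|f\|_* .
\end{equation}
We call $f$ \emph{regular} if it is the convolution of an element of $\ch^*$ with a Schwartz function. A regular $f$ is bounded with all its derivatives. It tends to $0$ as $|x|\to\infty$, by the Riemann--Lebesgue lemma.

We use the following classical facts \cite{Bo}. Here $\Phi$ is the normal distribution function.
\begin{enumerate}
\item[(G1)] $\|X-\be X\|_2\le\|DX\|_2$, where $D$ is the Malliavin derivative.
\item[(G2)] On real or $\ch$-valued Wiener chaoses of bounded degree, all $L^p$ norms with $p<\infty$ are equivalent. In particular $\|XY\|_2\lesssim\|X\|_2\|Y\|_2$, and tight families are bounded in $L^2$.
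\item[(G3)] Let $\bp(G)\ge\frac12$. An event disjoint from $G+\{\|f\|_*\le R\}$ has probability at most $\Phi(-R)$. Moreover $\bp(G+f)\ge\Phi(-\|f\|_*)$.
\end{enumerate}

By a polynomial of degree at most $k$ we mean a finite sum of integrals of products $\dw^\ep(v_1)\cdots\dw^\ep(v_n)$, $n\le k$, against signed measures having all moments.

\begin{lemma}\label{lem:shift}
Let $P=(P_i)$ be a countable family of polynomials of degree at most $k$, and put $|P|=\sup_i|P_i|$. Then $\be\sup_{\|f\|_*\le1}|P(\omega+f)|^2\le C_k\,\be|P|^2$.
\end{lemma}

\begin{proof}
Let $T_\tau P(\omega)=\be'P(\tau\omega+\sqrt{1-\tau^2}\,\omega')$, where $\omega'$ is an independent copy of the noise. Terms odd in $\omega'$ vanish, so this is a polynomial of degree at most $k$ in $\tau$. By Lagrange interpolation, $P=T_1P$ is a fixed linear combination of $k+1$ terms $T_\tau P$ with $\tau\in[0,\frac12]$. For such $\tau$, replacing $\omega$ by $\omega+f$ amounts to shifting $\omega'$ by an element of norm at most $1$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
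$|T_\tau P(\omega+f)|^2\le e\,\be'|P(\tau\omega+\sqrt{1-\tau^2}\,\omega')|^2$.
The right side does not depend on $f$, and its mean is $e\,\be|P|^2$.
\end{proof}

\subsection{Haar coefficients}
A \emph{cell} $Q$ of size $r$ is a translate of $[0,r^2)\times[0,r)^d$, and $z_Q$ is its center. It determines grids of cells of size $2^{-m}r$ tiling $\R^{1+d}$, which we call cells of level $m$. A \emph{Haar function} of $Q$ is a product $e=e_0\otimes\dots\otimes e_d$. Each $e_j$ is either the indicator of the $j$-th side of $Q$, or equals $+1$ and $-1$ on the two halves of a dyadic subinterval of this side and $0$ elsewhere. The support $R_e$ has sides $2^{-n_j}r^{\fs_j}$, and $\bn=(n_0,\dots,n_d)$ is the index of $e$. We set
\[
\langle F\rangle_e=\frac1{|R_e|}\int Fe,\qquad |\bn|=\max_{j\ge0}\frac{n_j}{\fs_j},\qquad n^*=\max_{j\ge1}n_j,\qquad \nu(\bn)=|\bn|-n^* .
\]
Given $\gamma\in\R_+^{1+d}$ and a random function $F$, define
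\[
\pi(\bn)=2^{\gamma\cdot\bn-|\bn|-\nu(\bn)/2},\qquad [F]_Q=\sup_e\frac{\|\langle F\rangle_e\|_2}{\pi(\bn)} .
\]
The next lemma is the only place where $\Sigma<4$ enters the construction.

\begin{lemma}\label{lem:haar}
One can choose $\gamma$, with $0\le\gamma_j\le\min(\frac12,1-H_j)$ and $\gamma\cdot\fs>1-\sigma$, such that the following holds. If $B$ is a box made of $N_j$ cells of size $r$ in direction $j$, the $N_j$ being powers of $2$, then
\begin{equation}\label{box}
\|\1_BF\|_{L^2(\Omega;\ch)}\lesssim r^{d+\sigma}\prod_{j=0}^dN_j^{1-\gamma_j}\,\max_{Q\subset B}[F]_Q .
\end{equation}
If $[F^\ep]_Q$ is bounded and each $\langle F^\ep\rangle_e$ converges in $L^2$, then $\1_QF^\ep$ converges in $L^2(\Omega;\ch)$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1: Choice of $\gamma$.} Put $a_j=\gamma_j+\frac12-H_j$. We arrange that, for some $c>0$,
\begin{equation}\label{expo}
a\cdot\bn-|\bn|-\tfrac12\nu(\bn)\le-c|\bn|\quad\text{for all }\bn .
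\end{equation}
Suppose first that $\Sigma_+:=\sum_{j\ge0}\fs_j(3-4H_j)_+<4$. Let
\[
s_*=\sum_j\fs_j(\tfrac12-H_j)_+,\qquad \gamma_j'=\min(H_j-\tfrac12,1-H_j)_+,\qquad \gamma''_j=\min(\tfrac12,1-H_j).
\]
Since $\sum_j\fs_j(1-H_j)=2-\sigma$, a term by term comparison gives
\[
s_*\le1-\tfrac\sigma2,\qquad \gamma''\cdot\fs=2-\sigma-s_*>1-\sigma,\qquad \tfrac12\Sigma_+=s_*+2-\sigma-\gamma'\cdot\fs .
\]
Along the broken line from $0$ to $\gamma'$ to $\gamma''$ we have $\sum_j\fs_j(a_j)_+=s_*+(\gamma\cdot\fs-\gamma'\cdot\fs)_+$. Take the point where $\gamma\cdot\fs=(1-\sigma+\eta)_+$, with $\eta>0$ small. There the sum is at most $\max(s_*,\frac12\Sigma_+-1+\eta)<1$, and \eqref{expo} follows.

If $\Sigma<4\le\Sigma_+$, then $H_j>\frac34$ for all $j\ge1$ and $H_0\le\frac14$. Take $\gamma_0=\frac12-H_0+\eta$ and $\gamma_j=1-H_j$ for $j\ge1$, so that $\gamma\cdot\fs=1-\sigma+2\eta$. The number $a^*=\max_{j\ge1}a_j$ lies in $(-\frac12,0)$. Hence $\sum_{j\ge1}a_jn_j-\frac12\nu(\bn)\le a^*|\bn|$. The left side of \eqref{expo} is therefore at most $(2a_0+a^*-1)|\bn|=(\frac12\Sigma-2+2\eta)|\bn|$.

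\smallskip\noindent{\it Step 2: One variable.} Let $g$ be supported in $[0,1]$, and let $g_m$ be its projection on the Haar functions with support of length $2^{-m}$. For $m\ge1$, $\hat g_m(2^m\zeta)$ is a trigonometric polynomial times a fixed function of order $\min(|\zeta|,|\zeta|^{-1})$. Thus $\int|\hat g_m|^2|\zeta|^{2b}d\zeta\lesssim4^{mb}\|g_m\|_{L^2}^2$ for $|b|<\frac12$, and this is also true for $m=0$. Using it with $b=\frac12-H_j\pm\eta$ and the Cauchy--Schwarz inequality, we gain a factor $2^{-\eta|m-m'|}$ in the cross terms. Therefore
\[
\int|\hat g|^2d\mu_j\lesssim\sum_e|R_e|^{2H_j}\langle g\rangle_e^2 .
\]
For $H_j=1$ this is trivial. By scaling it holds on $[0,N_j]$. There, the Haar functions with support longer than $1$ are constant on unit intervals. By Parseval's identity we may replace them by the indicators of the unit intervals, at the cost of a factor $N_j^{(2H_j-1)_+}$.

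\smallskip\noindent{\it Step 3: Conclusion.} By \eqref{scal} we may take $r=1$. Inequalities between nonnegative quadratic forms tensorize, so
\[
\|\1_BF\|_\ch^2\lesssim\prod_jN_j^{(2H_j-1)_+}\sum_{Q\subset B}\sum_e4^{-\sum_jn_jH_j}\langle F\rangle_e^2 .
\]
Each cell has $O(2^{\sum_jn_j})$ Haar functions of index $\bn$. By \eqref{expo}, the mean of the inner sum is dominated by $[F]_Q^2\sum_\bn4^{-c|\bn|}$. Since $1+(2H_j-1)_+\le2-2\gamma_j$, we obtain \eqref{box}. The last assertion follows by dominated convergence.
\end{proof}

We fix this $\gamma$ from now on. The support of a Haar function of index $\bn$ meets a box of cells of level $m$, with $N_j=2^{(m\fs_j-n_j)_+}$ cells in direction $j$. On each of them it restricts, up to sign, to a Haar function of index $\bn'=(\bn-m\fs)_+$. We have $|\bn'|\ge|\bn|-m$ and $\nu(\bn')=\nu(\bn)-\min(\nu(\bn),(m-n^*)_+)$. Hence
\begin{equation}\label{restr}
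\prod_jN_j^{-\gamma_j}\,\pi(\bn')\le2^{m(1-\gamma\cdot\fs)}\,2^{\frac12\min(\nu(\bn),(m-n^*)_+)}\,\pi(\bn).
\end{equation}
In particular $[F]_Q\lesssim\max[F]_{Q'}$, the maximum being over the cells $Q'\subset Q$ of level $1$.

\subsection{Localization in time}
For a time interval $I$, let $I^*$ be the concentric open interval of triple length. Let $\|f\|_I$ be the supremum of $f(\vp)$ over test functions supported in $I^*\times\R^d$ with $\|\vp\|_\ch\le1$. The quantity
\[
b_I(f)=|I|^{\sigma/2}\|f\|_I
\]
is scale invariant. Put $\vartheta=\min(\frac12,1-H_0)$, so that $\chi=\sigma+2\vartheta$. If $H_0<1$ and $\psi$ is a function of time supported in an interval of length $3$, then
\begin{equation}\label{sob}
\|\psi\|^2_{W^{-1,2}}\lesssim\int|\hat\psi|^2d\mu_0 .
\end{equation}
This is immediate for $H_0\ge\frac12$, and follows from the Sobolev embedding otherwise.

\begin{lemma}\label{lem:count}
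For $n$ non-overlapping intervals $J$ of equal length, $\sum_J\|f\|_J\lesssim n^{1-\vartheta}\|f\|_*$.
\end{lemma}

\begin{proof}
We may take $|J|=1$. Let $\vp_J$ be supported in $J^*\times\R^d$, with $\|\vp_J\|_\ch\le1$. If $J$ and $J'$ are at distance $l\ge3$, then $|\langle\vp_J,\vp_{J'}\rangle_\ch|\lesssim l^{2H_0-2}$, and this product vanishes if $H_0=\frac12$. Indeed, for $H_0=1$ there is nothing to prove. For $H_0<1$ the time covariance $H_0(2H_0-1)|s-s'|^{2H_0-2}$ and its derivatives are $O(l^{2H_0-2})$ near $J^*\times J'^*$, and we apply \eqref{sob} tensorized with $\|\cdot\|_\bh$. Summing gives $\|\sum_J\vp_J\|_\ch^2\lesssim n^{2-2\vartheta}$. It remains to apply $f$ to $\sum_J\vp_J$.
\end{proof}

\section{The renormalized solution}\label{sec:exist}

Let $B$ be a Brownian motion independent of $\dw$, and let
$\mathcal I_\ep=\be\big[(\int_0^1\dw^\ep(s,B_s)ds)^2\big]$
be its self-intersection local time, weighted by the covariance of $\dw^\ep$. With $\mathrm{cum}_k$ denoting the $k$-th cumulant, set
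\begin{equation}\label{ct}
c_\ep(\beta)=\sum_{1\le k\le1/\sigma}\frac{\beta^{2k}}{2^kk!}\,\mathrm{cum}_k(\mathcal I_\ep).
\end{equation}

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item[(i)] Assume \eqref{C}, let $u_0$ be bounded and measurable, and take the counterterm \eqref{ct}. Then $u^\ep$ converges in probability, uniformly for $(\beta,t,x)$ in compact subsets of $\mathbb C\times\R_+\times\R^d$. The limit does not depend on $\rho$. For real $\beta$ it is given by a continuous and strictly positive fundamental solution satisfying the Chapman--Kolmogorov relation.
\item[(ii)] Assume that \eqref{C} fails, and let $u_0=1$ and $t>0$. On no disc centered at $\beta=0$ are there holomorphic functions $c_\ep$, with $c_\ep(0)=0$, such that $u^\ep_t(x)$ converges uniformly in probability.
\end{enumerate}
\end{theorem}

Changing the counterterm multiplies $u^\ep_t$ by a factor $e^{ct}$. In the range of \cite{CDOT2}, our solution thus agrees with the one constructed there up to such a factor.

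The fundamental solution of \eqref{reg} is
\begin{equation}\label{fk}
Z^\ep(z,z')=p(z,z')\,\E\exp\Big(\beta\int_s^t\dw^\ep(\tau,B_\tau)d\tau-(t-s)c_\ep(\beta)\Big)=\sum_{k\ge0}\beta^kZ^\ep_k(z,z'),
\end{equation}
where $B$ is now a Brownian bridge from $z$ to $z'$. We often drop the index $\ep$. For $s<v_0<t$ put
\[
F_k^{z,z'}(v)=\sum_{i+j=k}Z_i(z,v)Z_j(v,z'),
\]
and put $F_k^{z,z'}(v)=0$ otherwise. The Markov property and differentiation of \eqref{fk} give
\begin{equation}\label{ck}
Z_k(z,z')=\int F_k^{z,z'}(v)\,d\bar v\quad(s<v_0<t),\qquad DZ_k(z,z')=\check\rho_\ep*F_{k-1}^{z,z'},
\end{equation}
where $\check\rho(v)=\rho(-v)$. Convolution with $\check\rho_\ep$ is a contraction of $\ch$ which converges strongly to the identity. Let $K=\lfloor2/\sigma\rfloor$. Since \eqref{ct} is the Taylor polynomial of degree $K$ of $\log\E e^{\beta^2\mathcal I_\ep/2}$, we have
\begin{equation}\label{norm}
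\int\be Z_k\big(0,(1,y)\big)dy=0,\qquad1\le k\le K .
\end{equation}

\subsection{Moments of the coefficients of low order}
We say that $(z,z')$ \emph{frames} a cell with time side $[a,a+r^2)$ if $s\le a-\frac12r^2$ and $t\ge a+\frac32r^2$.

\begin{proposition}\label{prop:mom}
Let $0<\theta<\sigma$ and $0\le k\le K$. For $0<t-s\le1$ and every cell $Q$ framed by $(z,z')$,
\begin{align}
\|Z_k(z,z')\|_2&\lesssim(t-s)^{k\theta/2}\,q(z,z'),\tag{$\mathrm P_k$}\\
[F_k^{z,z'}]_Q&\lesssim(t-s)^{k\theta/2}\,q(z,z_Q)\,q(z_Q,z').\tag{$\mathrm H_k$}
\end{align}
Moreover $Z^\ep_k(z,z')$ converges in $L^2$ as $\ep\to0$, to a limit independent of $\rho$.
\end{proposition}

\begin{proof}
The bound $(\mathrm P_0)$ is trivial. Steps 1 and 2 derive $(\mathrm P_k)$ from the bounds of order less than $k$. Steps 3 and 4 derive $(\mathrm H_k)$ from these and $(\mathrm P_k)$. Products are estimated by (G2) throughout.

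\smallskip\noindent{\it Step 1: Variance of $Z_k$.} Cut $(s,t)$ into intervals $J$ whose length equals their distance to $\{s,t\}$. Tile each $J\times\R^d$ by cells of size $r=|J|^{1/2}$. For each $J$, comparison with an integral gives $r^d\sum_Qq(z,z_Q)q(z_Q,z')\lesssim q(z,z')$. We apply \eqref{box} to each cell and sum. Since $\sum_J|J|^{\sigma/2}\lesssim(t-s)^{\sigma/2}$, we find that $(\mathrm H_j)$ implies
\begin{equation}\label{Fnorm}
\|F_j^{z,z'}\|_{L^2(\Omega;\ch)}\lesssim(t-s)^{(j\theta+\sigma)/2}q(z,z').
\end{equation}
By (G1) and \eqref{ck}, $Z_k-\be Z_k$ satisfies $(\mathrm P_k)$.

\smallskip\noindent{\it Step 2: Mean of $Z_k$.} Let $m_t(y)=\be Z_k(0,(t,y))$. By stationarity and \eqref{ck},
\[
m_{s+t}=m_s*p_t+p_s*m_t+\Psi_{s,t},\qquad|\Psi_{s,t}|\lesssim(s+t)^{k\theta/2}q_{s+t},
\]
where $\Psi_{s,t}$ collects the terms with $0<i<k$. All these functions are even, because the law of $\dw^\ep$ is invariant under $x\mapsto-x$. For fixed $\ep$ we also have $|m_t|\le C_\ep tp_t$.

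Consider first the mass $\mathfrak m(t)=\int m_t$. It satisfies $\mathfrak m(s+t)-\mathfrak m(s)-\mathfrak m(t)=\int\Psi_{s,t}$. Since $\mathfrak m(1)=0$ by \eqref{norm},
\[
2^n\mathfrak m(2^{-n})=-\sum_{l=1}^{n}2^{l-1}\int\Psi_{2^{-l},2^{-l}} .
\]
As $k\theta<2$, this gives $|\mathfrak m(t)|\lesssim t^{k\theta/2}$ for $t=2^{-n}$. For general $t\le1$, we remove the binary digits of $t$ one at a time and use $\mathfrak m(0+)=0$. The resulting series is geometrically dominated, and gives the same bound.

Next put $\tilde m_t=m_t-\mathfrak m(t)p_t$ and $\tilde\Psi_t=\Psi_{t/2,t/2}-p_t\int\Psi_{t/2,t/2}$. Then $\tilde m_t=2p_{t/2}*\tilde m_{t/2}+\tilde\Psi_t$. Let $t_n=2^{-n}t$. If $g$ is even, $\int g=0$ and $|g|\le q_{t_n}$, then Taylor's formula at second order gives $|p_{t-t_n}*g|\lesssim2^{-n}q_t$. In particular $2^np_{t-t_n}*\tilde m_{t_n}\to0$ for fixed $\ep$. Iterating the recursion, we obtain
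\[
\tilde m_t=\sum_{n\ge0}2^np_{t-t_n}*\tilde\Psi_{t_n},\qquad|\tilde m_t|\lesssim\sum_{n\ge0}t_n^{k\theta/2}q_t\lesssim t^{k\theta/2}q_t .
\]
This proves $(\mathrm P_k)$.

\smallskip\noindent{\it Step 3: Mean of the Haar coefficients.} For $s<w_0<v_0<w_0'<t$, relation \eqref{ck} gives
\begin{equation}\label{split}
F_k^{z,z'}(v)=\sum_{i+j+l=k}\iint Z_i(z,w)\,F_j^{w,w'}(v)\,Z_l(w',z')\,d\bar w\,d\bar w' .
\end{equation}
It is therefore enough to prove $(\mathrm H_k)$ for the tightest frame. So we assume that $Q$ has time side $[0,r^2)$, that $s=-\frac12r^2$ and that $t=\frac32r^2$. Write $\mathsf q=q(z,z_Q)q(z_Q,z')$, and fix a Haar function $e$ of index $\bn$.

Apply \eqref{split} with $w_0=h-\frac14r^2$ and $w_0'=h+\frac54r^2$. Average over $h$ against $r^{-2}\psi(h/r^2)$, where $\psi$ is a smooth probability density supported in $[-\frac18,\frac18]$. The pair $(w,w')$ frames all cells of level $1$ in $Q$. Hence the terms with $j<k$ satisfy $(\mathrm H_k)$. The mean of the remaining term is
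\[
\Xi(v)=\iiint r^{-2}\psi(h/r^2)\,p(z,w)\,\be F_k^{w,w'}(v)\,p(w',z')\,d\bar w\,d\bar w'\,dh .
\]
Translate $w$ and $w'$ by $v$. By stationarity the expectation no longer depends on $v$, and derivatives in $v$ fall on $\psi$ and on the heat kernels. Using $(\mathrm P_i)$ for $i\le k$, we get $|\Xi|+\sum_jr^{\fs_j}|\partial_j\Xi|\lesssim r^{k\theta}\mathsf q$ on $Q$. Since $e_j$ has mean zero when $n_j>0$,
\[
|\langle\Xi\rangle_e|\lesssim2^{-\max_jn_j}r^{k\theta}\mathsf q\le\pi(\bn)\,r^{k\theta}\mathsf q .
\]
The last inequality holds because $n_0=2|\bn|$ whenever $\nu(\bn)>0$. This bounds the mean of $\langle F_k^{z,z'}\rangle_e$, and in particular proves $(\mathrm H_0)$.

\smallskip\noindent{\it Step 4: Variance of the Haar coefficients.} Let $k\ge1$. By \eqref{ck},
\[
D\langle F_k^{z,z'}\rangle_e=\check\rho_\ep*G,\qquad G(v)=\frac{\1_{(s,t)}(v_0)}{|R_e|}\int e(w)\Theta(v,w)\,dw .
\]
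Here $\Theta$ is symmetric, and for $v_0<w_0$ it is the coefficient of $\beta^{k-1}$ in $Z(z,v)Z(v,w)Z(w,z')$. We treat the part $v_0<w_0$, the other being its mirror image. For $v_0<\tau<w_0$ the variables separate:
\begin{equation}\label{sep}
\Theta(v,w)=\sum_{i+j=k-1}\int F_i^{z,(\tau,\xi)}(v)\,F_j^{(\tau,\xi),z'}(w)\,d\xi .
\end{equation}
Put $r_m=2^{-m}r$. If the cell of level $m$ containing $w$ begins at time $a$, set $\tau_m(w)=a-r_m^2$. These times increase to $w_0$, and $\tau_m-\tau_{m-1}\le6r_m^2$. Let $G_1$ be the part of $G$ where $v_0<\tau_1(w)$. For $m\ge2$, let $G_m$ be the part where $\tau_{m-1}(w)\le v_0<\tau_m(w)$.

For $G_1$, we restrict $w$ to a cell of level $1$ and use \eqref{sep} with $\tau=\tau_1$. We bound the first factor by \eqref{Fnorm} and the second by $(\mathrm H_j)$. This gives $\|G_1\|_2\lesssim r^{k\theta}\pi(\bn)\mathsf q$.

For $m\ge2$, let $N_j$ and $\bn'$ be as in \eqref{restr}. Let $G_{Q',Q''}$ be the part of $G_m$ where $w\in Q'$ and $v\in Q''$, for two cells of level $m$. It vanishes unless $Q''=Q'+(-lr_m^2,r_m\bk)$ with $2\le l\le7$ and $\bk\in\mathbb Z^d$. Use \eqref{sep} with $\tau=\tau_m+\frac12r_m^2$. Then $(z,(\tau,\xi))$ frames $Q''$ and $((\tau,\xi),z')$ frames $Q'$. Applying $(\mathrm H_i)$ and $(\mathrm H_j)$ and integrating in $\xi$, we get
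\begin{equation}\label{pair}
[G_{Q',Q''}]_{Q''}\lesssim\frac{\pi(\bn')}{\prod_jN_j}\,r^{(k-1)\theta}\,r_m^{-d}\,e^{-c|\bk|^2}\,\mathsf q .
\end{equation}
For fixed $(l,\bk)$, the relevant cells $Q''$ lie in a box with $N_j$ cells in direction $j$. Thus \eqref{box} and \eqref{restr} yield
\begin{equation}\label{Gm}
\|G_m\|_2\lesssim2^{-m(\sigma+\gamma\cdot\fs-1)}\;2^{\frac12\min(\nu(\bn),(m-n^*)_+)}\;r^{k\theta}\pi(\bn)\mathsf q .
\end{equation}
The first factor is summable in $m$. The second is bounded if $\nu(\bn)<1$, or if $m\le m_0:=\max(n^*,1)$.

In the remaining case we remove the second factor by a cancellation. Write $e(w)=e_0(w_0)g(\bar w)$. Since $\nu(\bn)\ge1$, the function $e_0$ has mean zero and is supported in a single time interval of level $m_0$. So the terms with $m>m_0$, together with their mirror images, make up $G(v)$ exactly for $v_0$ in a fixed interval. By \eqref{ck}, $\int\Theta(v,w)d\bar w=F^{z,z'}_{k-1}(v)$ does not depend on $w_0$. In all these terms we may therefore replace $e(w)$ by $e_0(w_0)(g(\bar w)-g(\bar v))$.

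The function $g$ is constant on cells of level $m>m_0$. Hence \eqref{pair} still holds, and $G_{Q',Q''}$ now vanishes unless $g$ takes different values on $Q'$ and $Q''$. Change one coordinate at a time. For fixed $(l,\bk)$, this shows that the surviving cells lie in $O(|\bk|)$ boxes like the previous one, except that for some $i\ge1$ the number $N_i$ is replaced by $1$. In \eqref{box} we gain $N_i^{-(1-\gamma_i)}\le2^{-(m-n^*)/2}$, which cancels the second factor in \eqref{Gm}. Summing over $m$ and using (G1), we obtain $(\mathrm H_k)$.

\smallskip\noindent{\it Step 5: Convergence.} Suppose that $Z_j^\ep$ converges pointwise in $L^2$ for all $j<k$. Then so do the Haar coefficients of $F_{k-1}^{z,z'}$. By Lemma \ref{lem:haar} and dominated convergence in the sum of Step 1, $DZ_k^\ep(z,z')$ converges in $L^2(\Omega;\ch)$. The functions $\Psi_{s,t}$ converge as well, and so does $\be Z_k^\ep$, by dominated convergence in the series of Step 2. By (G1), $Z_k^\ep(z,z')$ is Cauchy in $L^2$. The argument also applies to a sequence alternating between two mollifiers, so the limit does not depend on $\rho$.
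\end{proof}

\subsection{Pathwise bounds}
Fix $\theta$ with $2/(K+1)<\theta<\sigma$. We write $Z^\ep[\omega]$ for the kernel \eqref{fk} at $\beta=1$. For a bounded function $f$, we write $Z^f$ for the Feynman--Kac kernel of the potential $f$, without counterterm. In the next statement $\rho$ has compact support.

\begin{proposition}\label{prop:path}
For $f\in\ch^*$, the kernels $Z^{\rho_\ep*f}$ converge to a kernel $Z^f$, pointwise and in operator norm on $L^2(\R^d)$. There is a set $\Omega_0$ of full measure, invariant under shifts by $\ch^*$, on which $Z^\ep[\omega]$ converges to a kernel $Z[\omega]$ along a fixed sequence $\ep\to0$. For each $\kappa\in(0,\theta/4]$ there is a random variable $\mathsf N$, finite on $\Omega_0$, with the following property. Let $\omega\in\Omega_0$, $f\in\ch^*$, $\Gamma\ge1$ and $I=[s,t]$. If
\[
|I|\le1,\qquad b_I(f)\le M,\qquad\eta:=\mathsf N(\omega)\,\Gamma^\kappa|I|^{\theta/2}\le1,
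\]
then, with a deterministic constant $C_M$,
\begin{equation}\label{main}
0\le Z^f(z,z')\le C_M\,q(z,z'),\qquad\big|Z[\omega+f]-Z^f\big|(z,z')\le C_M\,\eta\,e^{|z|/\Gamma}q(z,z').
\end{equation}
The first bound does not require $\eta\le1$.
\end{proposition}

\begin{proof}
\noindent{\it Step 1: Uniform bounds for $1\le k\le K$.} Let $\theta_1=\sigma-(\sigma-\theta)/K$, and apply Proposition \ref{prop:mom} with an exponent $\theta_2\in(\theta_1,\sigma)$. Let $r^2=t-s$, and let $z''$ be at parabolic distance $hr$ from $z'$, with $h\le\frac14$. Apply \eqref{ck} to $Z_k(z,z')$ and $Z_k(z,z'')$ at time $t-hr^2$. Terms whose second factor has positive order gain $h^{\theta_2/2}$. The difference of the two heat kernels gains $h^{1/2}$. Hence
\[
\|Z_k(z,z')-Z_k(z,z'')\|_2\lesssim h^{\min(\theta_2,1)/2}\,r^{k\theta_2}q(z,z'),
\]
and likewise in the first variable.

Cover $\{0<t-s\le1\}$ by products $Q\times Q'$ of dyadic cells of equal size $r$, separated in time by a distance of order $r^2$. By (G2) and Kolmogorov's criterion, $\sup_{Q\times Q'}|Z_k^\ep|$ has $L^p$ norm $O(r^{k\theta_2}q(z_Q,z_{Q'}))$ for every $p$. Moreover $Z_k^\ep$ converges uniformly on $Q\times Q'$, in $L^p$. We sum $p$-th powers over all pairs, with $p$ large. It follows that $Z^\ep_k$ is bounded and convergent in $L^2(\Omega)$ for the norm
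\begin{equation}\label{wnorm}
\sup_{0<t-s\le1}\frac{|Y(z,z')|}{(1+|z|)^\kappa\,(t-s)^{k\theta_1/2}\,p_{\mathsf a(t-s)}(y-x)},
\end{equation}
for some $\mathsf a\ge1$ and every $\kappa>0$.

\smallskip\noindent{\it Step 2: Shifts.} Write $Z_k^\ep[\omega+f]=\sum_{j=0}^kY^\ep_{k,j}$, with $Y^\ep_{k,j}$ homogeneous of degree $k-j$ in $f$. Then $Y^\ep_{k,0}$ is deterministic, and is the term of order $k$ of $Z^{\rho_\ep*f}$. Apply Lemma \ref{lem:shift} to $Z_k^\ep$ and to $Z_k^\ep-Z_k^{\ep'}$, and extract homogeneous parts by interpolation. We see that Step 1 holds for each $Y^\ep_{k,j}$, $1\le k\le K$, with a supremum over $\|f\|_*\le1$ added to \eqref{wnorm}.

Pass to a sequence $\ep\to0$ along which this convergence is almost sure for all $\kappa$. Let $\Omega_0$ be the set where it holds and where each $\dw^\ep$ in the sequence grows at most linearly. This set is invariant under $\ch^*$. For $\omega\in\Omega_0$ and a large enough $\mathsf N(\omega)\ge1$, put
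\[
\Pi_j(z,z')=\mathsf N^jp_{\mathsf a(t-s)}(y-x)\;\E\sup_{s\le\tau\le t}\big(1+|(\tau,X_\tau)|\big)^{\kappa j},
\]
where $X$ is a Brownian bridge of diffusivity $\mathsf a$ from $z$ to $z'$. We claim that for all $k\ge1$, uniformly along the sequence,
\begin{equation}\label{fact}
|Y^\ep_{k,j}|\le a_k\big(|I|^{\sigma/2}\|f\|_*\big)^{k-j}|I|^{j\theta/2}\,\Pi_j,\qquad\text{with }a_k\le C^k(k!)^{-\theta/4}.
\end{equation}
Let first $k\le K$. For $j\ge1$ the claim holds because $k\theta_1\ge(k-j)\sigma+j\theta$. For $j=0$, translation and \eqref{scal} reduce it to $z=0$ and $|I|=1$, where our bounds hold for all $\ep>0$.

\smallskip\noindent{\it Step 3: Orders $k>K$.} Write $Z_k(J)$ for the kernel over a time interval $J$, and $\star$ for composition. Repeated use of \eqref{ck} at midpoints gives
\begin{equation}\label{sew}
Z_k(I)=\sum_J\sum_{0<i<k}p\star Z_i(J^-)\star Z_{k-i}(J^+)\star p .
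\end{equation}
Here $J$ runs over the dyadic subintervals of $I$, $J^\pm$ are its halves, and the heat kernels cover the rest of $I$. Indeed, since $c_\ep$ has degree at most $K$, each term of $Z_k$ contains at least two time integrations. For fixed $\ep$, the remainder after $n$ bisections is thus $O(2^n4^{-n})$.

By the Markov property, $\Pi_j\star\Pi_{j'}\le\Pi_{j+j'}$. Also $p\le\mathsf a^{d/2}\Pi_0$. Take homogeneous parts in \eqref{sew} and use $(K+1)\theta>2$. Then \eqref{fact} holds at order $k$ with
\[
a_k\le Ck^2\sum_{n\ge0}2^n2^{-(n+1)k\theta/2}\max_{0<i<k}a_ia_{k-i}\le C'k^22^{-k\theta/2}\max_{0<i<k}a_ia_{k-i} .
\]
Now $\binom ki^{\theta/4}\le2^{k\theta/4}$, and $C'k^22^{-k\theta/4}\le1$ for large $k$. The bound on $a_k$ follows by induction. The same induction shows that $Y^\ep_{k,j}-Y^{\ep'}_{k,j}$ satisfies \eqref{fact} with $\sigma$ replaced by $\theta$ and with an extra factor $o(1)$, uniform in $k$ and $j$.

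\smallskip\noindent{\it Step 4: Summation.} We have $k!\ge j!(k-j)!$ and, for $\xi\ge0$,
\[
(1+\xi)^{\kappa j}\le\Gamma^{\kappa j}(1+\xi/\Gamma)^{j\theta/4}\le\Gamma^{\kappa j}(j!)^{\theta/4}e^{1+\xi/\Gamma}.
\]
Thus the sum of \eqref{fact} over $k-j$ converges, and the sum over $j$ is geometric. Replacing $\mathsf N$ by $2C\mathsf N$, we obtain \eqref{main} under the assumption $|I|^{\sigma/2}\|f\|_*\le M$. We also obtain convergence as $\ep\to0$, with error $o(1)q$ for $Z^f$ and $o(1)e^{|z|/\Gamma}q$ for $Z[\omega+f]$. Longer intervals are handled by composing finitely many such kernels.

Since $\rho$ has compact support, the limits over $I$ depend only on the restriction of $f$ to $I^*\times\R^d$. By the Hahn--Banach theorem this restriction has an extension of norm $\|f\|_I$. This gives \eqref{main} as stated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
(i) Take $f=0$ and $\Gamma=1$ in the preceding proof, where compact support of $\rho$ is then not needed. For $\beta$ in a bounded set and $t-s$ below a random threshold, the series \eqref{fk} is $O(e^{|z|}q)$, and it converges as $\ep\to0$ with error $o(1)e^{|z|}q$. By composition, $u^\ep$ converges locally uniformly. This holds almost surely along a subsequence of any sequence $\ep\to0$. The limit is determined, through \eqref{sew}, by the limits in Proposition \ref{prop:mom}. We deduce convergence in probability and independence of $\rho$.

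For real $\beta$ the limit kernel is continuous and nonnegative, and satisfies the Chapman--Kolmogorov relation. By \eqref{fact}, $Z\ge\frac12p$ when $z$ is in a compact set, $|y-x|^2\le t-s$ and $t-s$ is small. Chaining this bound gives $Z>0$.

(ii) Convergence on a disc makes the first two Taylor coefficients of $u_t^\ep(x)$ tight, hence bounded in $L^2$ by (G2). Their projections on the first and second chaos, respectively, do not depend on $c_\ep$. Put $a(\zeta)=i\zeta_0+\frac12|\bar\zeta|^2$ and
\[
g_1(\zeta)=\int_0^te^{-sa(\zeta)}ds,\qquad g_2(\zeta,\zeta')=\int_{0<s<s'<t}e^{-sa(\zeta+\zeta')-(s'-s)a(\zeta')}ds\,ds' .
\]
By Fatou's lemma, $g_1\in L^2(\mu)$ and the symmetrization of $g_2$ is in $L^2(\mu\otimes\mu)$.

Let $N$ be a large power of $2$. The set where $|\zeta_0|\le N^2$ and $N\le\zeta_j<2N$ for $j\ge1$ has measure of order $N^{4-2\sigma}$. On it $|g_1|\gtrsim N^{-2}$. Summing over $N$ forces $\sigma>0$.

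Let $J$ attain the maximum in \eqref{par}, and add the index $0$ to $J$ if $H_0<\frac34$. For $j\in J$ require $N^{\fs_j}\le\zeta_j<2N^{\fs_j}$ and $|\zeta_j+\zeta_j'|\le c$. For $j\notin J$ require $|\zeta_j|,|\zeta_j'|\le c$, with $c$ small. This set has measure of order $N^\Sigma$. On it $g_2=g_1(\zeta+\zeta')/a(\zeta')+O(N^{-4})$ and $|g_1(\zeta+\zeta')|\ge t/2$. The real parts of $1/a(\zeta)$ and $1/a(\zeta')$ are positive and of order $N^{-2}$. So the symmetrization of $g_2$ has modulus at least of order $N^{-2}$. Summing over $N$ forces $\Sigma<4$. \qed

\section{Tails and moments}\label{sec:tail}

From now on $u$ is the solution of Theorem \ref{thm:exist} with $\beta=1$ and $u_0=1$. With $\|\cdot\|_\op$ the operator norm on $L^2(\R^d)$, set
\[
\ell_I(f)=\log\|Z^f(I)\|_\op,\qquad\ell=\ell_{[0,1]},\qquad\Lambda(R)=\sup_{\|f\|_*\le R}\ell(f).
\]
As in \cite{CDOT}, $\mathcal A_d$ is the set of functions $g$ on $[0,1]\times\R^d$ with $g(s,\cdot)\in W^{1,2}(\R^d)$ and $\int g^2(s,x)dx=1$ for all $s$.

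\begin{theorem}\label{thm:tail}
Assume \eqref{C}, and let $\chi$ be given by \eqref{chi}.
\begin{enumerate}
\item[(i)] The limit $\cm=\lim_{R\to\infty}R^{-2/\chi}\Lambda(R)$ exists in $(0,\infty)$. If $H_0\ge\frac12$, then
\begin{equation}\label{var}
\cm=\sup_{g\in\mathcal A_d}\Big\{\|g^2\|_\ch-\frac12\int_0^1\!\!\int_{\R^d}|\nabla_xg|^2dx\,ds\Big\},
\end{equation}
the supremum being over those $g$ for which the integral is finite.
\item[(ii)] For every $\delta\in(0,1)$, uniformly in $x\in\R^d$ and $0<t\le\lambda^{1-\delta}$,
\[
\lim_{\lambda\to\infty}\frac{t^\sigma}{\lambda^\chi}\log\bp\big(\log u_t(x)\ge\lambda\big)=-\frac1{2\cm^\chi}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mom}
Assume \eqref{C} and let $t>0$. All negative moments of $u_t(x)$ are finite. For $p>0$ the following holds.
\begin{enumerate}
\item[(i)] If $A<1$, then $\be[u_t(x)^p]<\infty$ and
\begin{equation}\label{mom}
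\log\be[u_t(x)^p]\sim\frac{\chi-1}\chi\Big(\frac2\chi\Big)^{\frac1{\chi-1}}(p\cm)^{\frac\chi{\chi-1}}\,t^{\frac\sigma{\chi-1}}
\end{equation}
as $p\to\infty$. If $H_0>\frac12$, then \eqref{mom} also holds as $t\to\infty$, for each real $p>0$.
\item[(ii)] If $A=1$, then $\be[u_t(x)^p]$ is finite when $2p\cm t^\sigma<1$ and infinite when $2p\cm t^\sigma>1$.
\item[(iii)] If $A>1$, then $\be[u_t(x)^p]=\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
By comparison, both results hold for any $u_0$ bounded above and below by positive constants. For space-time white noise in dimension one, $\chi=\frac32$ and $\cm^3=\frac9{128}$, so \eqref{mom} gives the classical $p^3t/24$. When $A=1$, scaling in \eqref{var} shows that $2\cm$ is the fourth power of the Gagliardo--Nirenberg type constant of \cite{CDOT}.
\end{remark}

We record some properties of $\ell_I$. It is subadditive in $I$, and $\ell_I(f)\le\Lambda(|I|^{\sigma/2}\|f\|_*)$ by \eqref{scal}. By Proposition \ref{prop:path}, $\ell_I(\rho_\ep*f)\to\ell_I(f)$, so upper bounds need only be proved for regular $f$. Since regular potentials vanish at spatial infinity, $\ell_I\ge0$ on $\ch^*$. Finally, if $f\in\ch^*$ is a bounded function on $I^*\times\R^d$, then $Z^f(I)$ is its Feynman--Kac kernel, by bounded convergence.

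\subsection{A partition adapted to the potential}

\begin{lemma}\label{lem:part}
For each $L\ge1$ there is $M$ with the following property. Divide $[0,t]$ into $n$ equal blocks $I$, and let $t^{\sigma/2}\|f\|_*\le(Ln)^{\chi/2}$. Then the blocks with $b_I(f)>M$ can be cut into at most $n$ intervals $J$ in total, with $b_J(f)\le1$ and $|J|\ge\frac12t(Ln)^{-\chi/\sigma}$. Consequently
\begin{equation}\label{crude}
\Lambda(R)\le C(1+R^{2/\chi}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\xi n>0$ of the grid intervals of length $2^{-m}t/n$ have $b_J(f)>b$. Lemma \ref{lem:count} and the relation $\chi=\sigma+2\vartheta$ give $\xi^\vartheta\le C_L2^{-m\sigma/2}/b$. So the number of these intervals is at most $nC_L2^{-m\sigma/2}/b$, provided $C_L2^{-m\sigma/2}<b$. (It is then zero if $\vartheta=0$.) In particular, for $M>C_L$, at most $nC_L/M$ blocks have $b_I(f)>M$.

Bisect these blocks repeatedly, stopping as soon as $b_J(f)\le1$. For large $m_1$, the number of bisections is at most
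\[
n\sum_{m\le m_1}2^m\frac{C_L}M+n\sum_{m>m_1}C_L2^{-m\sigma/2}.
\]
This is less than $n/2$ if we choose $m_1$, and then $M$, large. A bisected interval has $|J|^{\sigma/2}\|f\|_*>1$, which gives the bound on lengths. For \eqref{crude}, take $t=L=1$ and $n=\lceil R^{2/\chi}\rceil$. Then $[0,1]$ is cut into at most $2n$ intervals, on each of which $\ell_J(f)\le C$ by \eqref{main}.
\end{proof}

\subsection{The variational problem}
In the next statement $I$ runs over the $n$ equal blocks of $[0,1]$, in chronological order.

\begin{proposition}\label{prop:var}
There is $\cm\in(0,\infty)$, given by \eqref{var} if $H_0\ge\frac12$, with the following properties.
\begin{enumerate}
\item[(U)] For $m>\cm$ there is $C_m$ such that $\sum_I\ell_I(f)\le m\|f\|_*^{2/\chi}+C_mn$ for all $f\in\ch^*$ and $n\ge1$.
\item[(L)] For $0<m<\cm$ there are $M$ and a centered ball $\mathsf B$ such that, for every large $T$, one can find $n\in[T/M,MT]$ and $f\in\ch^*$ with $\|f\|_*\le T^{\chi/2}$ as follows. For each block, $b_I(f)\le M$ and $|f|\le Mn$ on $I^*\times\R^d$. Moreover, with $\mathsf B_n=n^{-1/2}\mathsf B$,
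\[
\Big\|\prod_I\1_{\mathsf B_n}Z^f(I)\1_{\mathsf B_n}\Big\|_\op\ge e^{mT}.
\]
\end{enumerate}
\end{proposition}

Since the kernels are positive, (L) for a given $m$ implies $\liminf R^{-2/\chi}\Lambda(R)\ge m$. Together with (U), this proves Theorem \ref{thm:tail}(i).

\begin{proof}
\noindent{\it Step 1: The case $H_0\ge\frac12$.} Let $\lambda_1(V)$ be the top of the spectrum of $\frac12\Delta+V$. Let $\cm$ be the supremum of $\int_0^1\lambda_1(f(s,\cdot))ds$ over regular $f$ with $\|f\|_*\le1$. The Rayleigh formula and an exchange of suprema give \eqref{var}. Under a spatial dilation of $g$, the two terms of \eqref{var} scale with the powers $A<2$ and $2$. Hence $\cm>0$.

The map $f\mapsto af(s,\sqrt a\,x)$ multiplies $\lambda_1$ by $a$ and the norm by $a^{\chi/2}$. The energy inequality thus gives
\[
\sum_I\ell_I(f)\le\int_0^1\lambda_1(f(s,\cdot))ds\le\cm\|f\|_*^{2/\chi},
\]
which is (U).

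For (L), take a regular $f_0$ with $\|f_0\|_*\le1$ and $\int_0^1\lambda_1(f_0(s,\cdot))ds>m$. Put $n=\lfloor T\rfloor$ and $f(s,x)=nf_0(s,\sqrt n\,x)$. In units where the blocks have length $1$, the potential is $f_0(s/n,x)$ on $[0,n]$. The map $s\mapsto f_0(s,\cdot)$ and its derivative are bounded in the dual of $\|\cdot\|_\bh$. So $b_I(f)$ is bounded, by \eqref{sob} if $H_0<1$ and by scaling if $H_0=1$.

The product in (L) dominates the propagator with Dirichlet conditions on $\mathsf B$. Cut $[0,n]$ into $k$ equal parts and freeze the time variable on each, at the cost of a factor $e^{-Cn/k}$. Let $\lambda^{(i)}$ be the principal Dirichlet eigenvalues of the frozen operators. After division by $e^{n\lambda^{(i)}/k}$, the frozen propagators converge in norm, as $n\to\infty$, to the projections on their ground states. These are positive functions, so the product of the projections is not zero. The norm in (L) is therefore at least $\exp(\frac nk\sum_i\lambda^{(i)}-Cn/k-O(1))$. Taking $k$, and then $\mathsf B$, large proves (L). Finally, (L) and \eqref{crude} show that $\cm<\infty$.

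\smallskip\noindent{\it Step 2: Duality for $H_0<\frac12$.} In the rest of the proof $H_0<\frac12$, so that $\chi=1+\sigma$ and $A<1-\sigma$. We define $\cm=\limsup R^{-2/\chi}\Lambda(R)$, which is finite by \eqref{crude}. Put
\[
\cn_I(\vp)=c\iint_{I^2}\frac{\|\vp(s)-\vp(s')\|_\bh^2}{|s-s'|^{2-2H_0}}ds\,ds',\qquad
\cd_I(\vp)=\int_I\frac{\|\vp(s)\|^2_\bh}{\mathrm{dist}(s,\partial I)^{1-2H_0}}ds,
\]
where $c$ is such that $\cn_\R=\|\cdot\|_\ch^2$. We omit the index when $I=[0,1]$. If $\vp$ is supported on a union of non-overlapping intervals $I$, then
\begin{equation}\label{neu}
\sum_I\cn_I(\vp)\le\|\vp\|^2_\ch\le\sum_I\big(\cn_I(\vp)+C_0\cd_I(\vp)\big).
\end{equation}

Let $f$ be regular. Choose nonnegative $g_0,g_1\in C_c^\infty(\R^d)$ of unit $L^2$ norm such that $\log\langle g_0,Z^fg_1\rangle\ge\ell(f)-1$. Weight Brownian motion, started from Lebesgue measure, by $g_0(B_0)e^{\int_0^1f(s,B_s)ds}g_1(B_1)$, and normalize. Let $\vp(s,\cdot)$ be the density of $B_s$ under this law, with $\vp=0$ for $s\notin[0,1]$. On $[0,1]$, $\vp$ is a smooth function of $s$ with values in the Schwartz space. Put $S=f(\vp)-\log\langle g_0,Z^fg_1\rangle$. By Jensen's inequality,
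\begin{equation}\label{dual}
\ell(f)\le f(\vp)-S+1,\qquad\ell(h)\ge h(\vp)-S\quad\text{for all bounded }h .
\end{equation}
In particular $S\ge0$, and $R\|\vp\|_\ch\le S+\Lambda(R)$ for all $R$.

The indices $(\frac12,\bh)$ also satisfy \eqref{C}, so \eqref{crude} holds for them. Given an interval $J\subset[0,1]$, take for $h$ in \eqref{dual} a multiple of the Riesz representative of $\1_J\vp$ for this white-in-time noise. It is bounded and supported in $J$, so $\ell(h)\le\ell_J(h)$. For all $R$ we get
\[
R\Big(\int_J\|\vp(s)\|_\bh^2ds\Big)^{1/2}\le S+C+C\big(|J|^{\frac{1-A}2}R\big)^{\frac2{2-A}} .
\]
Optimizing in $R$ gives $\int_J\|\vp(s)\|_\bh^2ds\lesssim|J|^{1-A}(1+S)^A$. We sum over dyadic intervals approaching $0$ and $1$. Since $\sigma>0$, this yields
\begin{equation}\label{hardy}
\cd(\vp)\lesssim(1+S)^A .
\end{equation}

\smallskip\noindent{\it Step 3: Proof of (U).} For $m>0$ define the increasing function $k(m)$ by the equivalent relations
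\[
\inf_{R>0}\frac{S+mR^{2/\chi}}R=k(m)S^{\frac{1-\sigma}2},\qquad\sup_{S\ge0}\big\{k(m)RS^{\frac{1-\sigma}2}-S\big\}=mR^{2/\chi}.
\]
Let $\cm<m'<m$. Since $\Lambda(R)\le m'R^{2/\chi}+C$, Step 2 gives $\|\vp\|^2_\ch\le k(m')^2(S+C)^{1-\sigma}$. As $A<1-\sigma$, we deduce from \eqref{hardy} that
\[
\cn(\vp)+C_0\cd(\vp)\le k(m)^2(S+C_m)^{1-\sigma}.
\]
Now carry out Step 2 on each block $I$, obtaining $\vp_I$ and $S_I$. By \eqref{scal}, the last bound holds on $I$ with an extra factor $n^{-\sigma}$. Put $\bar S=\sum_I(S_I+C_m)$. By \eqref{neu} and concavity, $\|\sum_I\vp_I\|^2_\ch\le k(m)^2\bar S^{1-\sigma}$. Hence
\[
\sum_I\ell_I(f)\le k(m)\|f\|_*\bar S^{\frac{1-\sigma}2}-\bar S+(C_m+1)n\le m\|f\|_*^{2/\chi}+(C_m+1)n .
\]

\smallskip\noindent{\it Step 4: Periodic potentials.} Let $f_0$ be bounded and continuous on $[0,1]\times\R^d$, and suppose that
\begin{equation}\label{adm}
\Big|\int_0^1\!\!\int f_0\psi\Big|\le R_0\,\cn(\psi)^{1/2}\quad\text{for all }\psi\in C_c^\infty(\R^{1+d}).
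\end{equation}
We claim that (L) holds for every $0<m<R_0^{-2/\chi}\ell(f_0)$. Extend $f_0$ to a function which is even and $2$-periodic in time. By \eqref{adm} and the left inequality in \eqref{neu}, its restriction to $k$ consecutive unit intervals extends to an element of $\ch^*$ of norm at most $R_0\sqrt k$.

Let $n+2=\lfloor TR_0^{-2/\chi}\rfloor$. Take such an extension from $(-1,n+1)$, and rescale $[0,n]$ to $[0,1]$. The resulting $f$ has norm at most $R_0(n+2)^{\chi/2}\le T^{\chi/2}$, and $b_I(f)\le\sqrt3R_0$. Up to scaling, the factors in (L) alternate between $U=\1_{\mathsf B}Z^{f_0}\1_{\mathsf B}$ and its adjoint. Their product has norm $\|U\|_\op^n$. Since $\log\|U\|_\op\to\ell(f_0)$ as $\mathsf B\uparrow\R^d$, the claim follows.

\smallskip\noindent{\it Step 5: Proof of (L).} We first show that $\cm>0$. Take $f_0(s,x)=a\cos(2\pi s)V(x)$, where $V$ is smooth, bounded, nonconstant and in the dual of $\|\cdot\|_\bh$. Since the cosine has mean zero, \eqref{adm} holds for some $R_0$. There is a smooth path along which $f_0$ has positive integral. By the support theorem, $\ell(f_0)>0$ for large $a$. Step 4 then gives $\cm>0$.

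Now take regular $f$ with $\|f\|_*\le R$ and $\ell(f)\sim\cm R^{2/\chi}$, along a sequence $R\to\infty$. Let $\vp$ and $S$ be as in Step 2. By \eqref{dual},
\[
R\|\vp\|_\ch\ge S+\ell(f)-1\gtrsim S+R^{2/\chi}.
\]
Hence $\|\vp\|_\ch^2\gtrsim(S+R^{2/\chi})^{1-\sigma}$. By \eqref{hardy} and \eqref{neu}, $\cn(\vp)\sim\|\vp\|^2_\ch$. Using the bilinear form associated with $\cn$, define
\[
f_0(\psi)=R\|\vp\|_\ch\,\cn(\vp,\psi)/\cn(\vp).
\]
This is a bounded continuous function, because $\vp$ is Lipschitz in time and $|s-s'|^{2H_0-1}$ is integrable. It satisfies \eqref{adm} with $R_0=R\|\vp\|_\ch\,\cn(\vp)^{-1/2}\sim R$. By \eqref{dual}, $\ell(f_0)\ge R\|\vp\|_\ch-S\ge\ell(f)-1$. Step 4 now gives (L) for every $m<\cm$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}(ii)}
By stationarity we take $x=0$, and by Theorem \ref{thm:exist} we may assume that $\rho$ has compact support. Let $T$ be large, $0<t\le T^{1-\delta}$ and $R=T^{\chi/2}t^{-\sigma/2}$. Note that $R\to\infty$ with $T$, because $\chi\ge\sigma$.

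Apply Proposition \ref{prop:path} with $\kappa<\delta\theta/4$ and $\Gamma=T^2$. Fix $N_0$ such that $G=\Omega_0\cap\{\mathsf N\le N_0\}$ has probability at least $\frac12$. On $G$, for intervals of length $O(t/T)$, we have $\eta=O(T^{2\kappa-\delta\theta/2})\to0$. All error terms below are uniform in $t$, in $\omega\in G$ and in $f$.

\smallskip\noindent{\it Step 1: Upper bound.} Let $m>\cm$, $L\ge1$, $\omega\in G$ and $\|f\|_*\le R$. Divide $[0,t]$ into $n=\lceil T/L\rceil$ blocks of length $r^2$. Lemma \ref{lem:part} refines them into intervals $J_1,\dots,J_k$, with $k\le2n$. Each is either a block with $b_J(f)\le M$, or one of at most $n$ pieces with $b_J(f)\le1$.

We absorb the factor $e^{|z|/\Gamma}$ in \eqref{main} by weights which change with time, as in \cite{HL}. Let $\mathsf w_i(x)=\exp(-i|x|/(rT^2))$. Since $r\le1$ and $t\le T$, on $J_i$ we have
\[
\frac{\mathsf w_{i+1}(y)}{\mathsf w_i(x)}Z[\omega+f](z,z')\le e^{(i+1)|y-x|/(rT^2)}\big(Z^f+eC_M\eta\,q\big)(z,z')\le\big(Z^f+o(1)q\big)(z,z').
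\]
The second inequality uses $i=O(T)$, $|J_i|\le r^2$ and $Z^f\le C_Mq$. So the propagator over $J_i$ has norm at most $e^{\ell_{J_i}(f)}+o(1)$, from $L^2(\mathsf w_i^2dx)$ to $L^2(\mathsf w_{i+1}^2dx)$. On the pieces, $\ell_J(f)$ is bounded by a constant $C$ independent of $L$.

The initial condition has norm $\|\mathsf w_1\|_{L^2}=O((rT^2)^{d/2})$. On the last interval we evaluate at $y=0$ by the Cauchy--Schwarz inequality, at the cost of a factor $O(|J_k|^{-d/4})$. By Lemma \ref{lem:part}, the product of these two factors is at most a power of $T$. Using $\ell_I\ge0$, and (U) rescaled to $[0,t]$, we obtain
\[
\log u_t(0)[\omega+f]\le\sum_I\ell_I(f)+Cn+o(T)\le\Big(m+\frac{C_m+C}L+o(1)\Big)T .
\]
Given $m_+>\cm$, choose $m\in(\cm,m_+)$ and then $L$ large. For large $T$, the event $\{\log u_t(0)\ge m_+T\}$ is disjoint from $G+\{\|f\|_*\le R\}$. By (G3),
\begin{equation}\label{up}
\bp\big(\log u_t(0)\ge m_+T\big)\le\Phi(-R).
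\end{equation}

\smallskip\noindent{\it Step 2: Lower bound.} Let $0<m_-<m<\cm$. Rescale the potential given by (L) to $[0,t]$. It then has norm at most $R$, and the blocks have length $r^2=t/n$. On $r\mathsf B\times r\mathsf B$, each kernel $Z^f(I)$ lies between $e^{-M}p$ and $e^Mp$, and is thus of order $r^{-d}$. By \eqref{main}, $Z[\omega+f](I)\ge(1-o(1))Z^f(I)$ there, for all $\omega\in G$.

Let $\mathcal K$ be the kernel of the product in (L). By the two-sided bounds on its first and last factors, all its values on $r\mathsf B\times r\mathsf B$ are comparable. Hence $\int\mathcal K(x,0)dx\gtrsim\|\mathcal K\|_\op\ge e^{mT}$. By positivity of the kernels, for large $T$,
\[
u_t(0)[\omega+f]\ge(1-o(1))^n\int\mathcal K(x,0)dx\ge e^{m_-T}.
\]
By (G3),
\begin{equation}\label{low}
\bp\big(\log u_t(0)\ge m_-T\big)\ge\bp(G+f)\ge\Phi(-R).
\end{equation}

\smallskip\noindent{\it Step 3: Conclusion.} Apply \eqref{up} and \eqref{low} with $T=\lambda/m_\pm$ and with $\delta/2$ in place of $\delta$. Since $\log\Phi(-R)\sim-\frac12T^\chi t^{-\sigma}$, it remains to let $m_\pm\to\cm$. \qed

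\subsection{Proof of Corollary \ref{cor:mom}}
Under \eqref{C}, $\chi-1$ has the sign of $1-A$. Indeed, if $H_0\le\frac12$ then $A<1$ and $\chi>1$, and otherwise $\chi=2-A$. The assertions on finiteness for $p>0$ thus follow from Theorem \ref{thm:tail} and the formula
\[
\be[u_t(x)^p]=p\int_\R e^{p\lambda}\,\bp\big(\log u_t(x)\ge\lambda\big)d\lambda .
\]
For $\chi>1$, the right side of \eqref{mom} equals $\sup_{\lambda>0}\{p\lambda-\frac12t^{-\sigma}(\lambda/\cm)^\chi\}$. Laplace's method gives \eqref{mom} as $p\to\infty$. If $H_0>\frac12$, then $\sigma/(\chi-1)>1$. For small $\delta$, the range $\lambda\le t^{1/(1-\delta)}$ is therefore negligible as $t\to\infty$. Theorem \ref{thm:tail} applies uniformly on the remaining range, and gives \eqref{mom} again.

For negative moments we follow \cite{PV}. By \eqref{fk}, $\log u^\ep_t(x)$ is a convex function of $\omega$. Ehrhard's inequality \cite{Bo} then states that $\lambda\mapsto\Phi^{-1}(\bp(\log u^\ep_t(x)\le\lambda))$ is concave. This property passes to the limit in law. Since $u_t(x)>0$, the limiting concave function tends to $-\infty$ as $\lambda\to-\infty$, and so does so at least linearly. Thus $\log u_t(x)$ has a sub-Gaussian lower tail. \qed

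\end{document}
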